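\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gp}{GP}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{\bfseries\Large The independence number of\\[2pt] every generalized Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behsaz, Hatami, and Mahmoodian conjectured in 2008 that every generalized Petersen graph $\gp(n,k)$ has a vertex cover of size at most $n+\lceil n/5\rceil$, and asked for a polynomial algorithm that finds a minimum one. We give an exact formula for the independence number of $\gp(n,k)$, valid for all $n$ and $k$. It implies the conjecture and yields a linear time algorithm. We also show that the bound improves to $n+n/6+1$ unless $k=2$ or $n=2k+1$, and we determine when this is attained.
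\end{abstract}

\section{Introduction}

Let $n$ and $k$ be integers with $1\le k<n/2$. The \emph{generalized Petersen graph} $\gp(n,k)$ has vertices $u_i,v_i$ and edges $u_iv_i$, $u_iu_{i+1}$, $v_iv_{i+k}$ for $i\in\ZZ_n$. Its \emph{independence number} $\alpha$ and its \emph{vertex cover number} $\tau$ add up to $2n$. The edges $u_iv_i$ form a perfect matching, so
\[
 \alpha\big(\gp(n,k)\big)\le n\le\tau\big(\gp(n,k)\big).
\]
Behsaz, Hatami, and Mahmoodian~\cite{BHM} showed that equality holds exactly in the bipartite case, that is, when $n$ is even and $k$ is odd. For $k=2$ the gap is linear in $n$: it is known that
\begin{equation}\label{eq:k2}
 \alpha\big(\gp(n,2)\big)=\lfloor 4n/5\rfloor\qquad\text{for all } n\ge5,
\end{equation}
see Fox, Gera, and St\u{a}nic\u{a}~\cite[Theorem 2.5]{FGS}. The authors of~\cite{BHM} conjectured that no other value of $k$ gives a larger gap.

\begin{conjecture}[Behsaz, Hatami, and Mahmoodian 2008]\label{conj}
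For all $n$ and $k$ we have $\tau(\gp(n,k))\le n+\lceil n/5\rceil$, or equivalently $\alpha(\gp(n,k))\ge\lfloor 4n/5\rfloor$.
\end{conjecture}

Besharati, Ebrahimi, and Azadi~\cite{BEA} proved this when $k\le 5$, when $n$ is even, when $n>3k$, and when $k$ is odd and $n\ge5(k+1)/2$. They also checked it by computer for $n<78$.

Exact values have been obtained one family at a time. They are known for $k\in\{1,2,3,5\}$, for $n=3k$, and for odd $n$ divisible by $k$~\cite{BHM,FGS}. For even $k\ge4$, the independence number was determined in~\cite{BEA} up to an error of $O(k)$, and exactly when $n\equiv 0,2,k\pm1\pmod{2k}$. Already for $k=4$, that paper leaves three residue classes modulo $8$ undecided. It also gives an algorithm whose running time is linear in $n$ but exponential in $k$. Jin and Wang~\cite{JW} later characterized the graphs with $\tau=n+2$. This leaves three questions.

\begin{enumerate}\itemsep0pt
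 \item What is $\alpha(\gp(n,k))$ for general $n$ and $k$?
 \item Does Conjecture~\ref{conj} hold in the remaining cases?~\cite[Conjecture 1]{BHM}
 \item Can a minimum vertex cover of $\gp(n,k)$ be found in polynomial time?~\cite[Question 1]{BHM}
\end{enumerate}

We settle all three. The answer to the first is given in terms of the even number
\[
 L(n,k)=\min\big\{\,|y|+|mn-ky| \;:\; y,m\in\ZZ,\ \ y\equiv n,\ \ m\equiv k+1 \pmod 2\,\big\}.
\]

\begin{theorem}\label{thm:main}
If $k=2$ or $n=2k+1$, then $\alpha(\gp(n,k))=\lfloor 4n/5\rfloor$. For all other $n$ and $k$,
\[
 \alpha\big(\gp(n,k)\big)=
 \begin{cases}
  n-\tfrac12L(n,k)+1 & \text{if $k$ is even and } n\equiv1\pmod{2k},\\[2pt]
  n-\tfrac12L(n,k) & \text{otherwise.}
 \end{cases}
\]
\end{theorem}

The first sentence is a known consequence of~\eqref{eq:k2}, and our contribution is the second. As an example, $L(23,9)=6$ is attained at $(y,m)=(5,2)$, so $\alpha(\gp(23,9))=20$. Estimating $L(n,k)$ answers the second question in a stronger form.

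\begin{theorem}\label{thm:bound}
If $k\ne2$ and $n\ne2k+1$, then $\tau(\gp(n,k))\le n+n/6+1$, with equality if and only if $k$ is even and $n=3k$. Consequently, Conjecture~\ref{conj} is true.
\end{theorem}

In particular, for $n>30$ the conjectured bound is attained only when $k=2$ or $n=2k+1$. The proof of Theorem~\ref{thm:main} is constructive, which answers the third question.

\begin{corollary}\label{cor:alg}
A minimum vertex cover of $\gp(n,k)$ can be found with $O(n)$ arithmetic operations, uniformly in $k$. Its size can be computed in time polynomial in $\log n$.
\end{corollary}

Contracting the edges $u_iv_i$ turns $\gp(n,k)$ into the circulant graph with steps $1$ and $k$, which is a square grid on a torus. We encode independent sets by closed curves on this torus. Passing to the dual graph is a classical tool for maximum cuts~\cite{Had}, and Conforti, Fiorini, Huynh, Joret, and Weltge~\cite{CFHJW} used homology in the dual for independent sets of graphs embedded in a surface. The number $2n-L(n,k)$ will turn out to be the size of a maximum cut in the circulant, a problem solved by Poljak and Turz\'ik~\cite{PT}. The additional difficulty here is that only the contracted graph is embedded. As a result, our curves can cross themselves at a reduced cost, and the main step is to determine when such crossings pay off.

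\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} associates a graph with a lattice in $\ZZ^2$ and translates its independent sets into colorings of a toroidal grid. Section~\ref{sec:main} determines the independence number of these graphs and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:alg}. Section~\ref{sec:bound} proves Theorem~\ref{thm:bound}, and Section~\ref{sec:conclusion} discusses an extension and an open problem.

\section{Preliminaries}\label{sec:prelim}

We write $|(x,y)|=|x|+|y|$ and call a vector in $\ZZ^2$ \emph{even} or \emph{odd} according to the parity of this norm. The \emph{knight moves} are the vectors $(\pm1,\pm2)$ and $(\pm2,\pm1)$. Throughout, $\Lambda$ is a subgroup of $\ZZ^2$ of finite index $n$ that contains neither $(1,0)$ nor $(0,1)$.

Let $Q$ be the image of the square grid on the torus $\RR^2/\Lambda$. Its $n$ vertices, the elements of $\ZZ^2/\Lambda$, are called \emph{sites}. It has $n$ horizontal and $n$ vertical edges. It has no loops, but it may have parallel edges. The dual grid is the translate of $Q$ by $(\frac12,\frac12)$. For a set $F$ of edges of $Q$, we let $F^*$ be the set of dual edges crossing them.

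\begin{definition}
The graph $G_\Lambda$ has two vertices $u_p,v_p$ and an edge $u_pv_p$ for each site $p$. In addition, it has an edge $u_pu_q$ for each horizontal edge $pq$ of $Q$, and an edge $v_pv_q$ for each vertical edge $pq$ of $Q$.
\end{definition}

The map $(x,y)\mapsto x+ky$ identifies $\gp(n,k)$ with the graph of the lattice
\[
 \Lambda(n,k)=\{(x,y)\in\ZZ^2 : x+ky\equiv0\pmod n\}.
\]

If all vectors of $\Lambda$ are even, then sites have a well-defined parity. Taking $u_p$ for even $p$ and $v_p$ for odd $p$ then shows that $\alpha(G_\Lambda)=n$. In all statements about a general lattice we therefore assume that \emph{$\Lambda$ contains an odd vector}. The even vectors then form a subgroup of index $2$ in $\Lambda$, so the set
\[
 \Omega=\{\lambda\in\Lambda\setminus2\Lambda : \lambda\text{ is even}\}
\]
is a single coset of $2\Lambda$. We put $L=L(\Lambda)=\min\{|\lambda|:\lambda\in\Omega\}$.

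We use the following standard facts about the torus. An oriented closed curve has a \emph{displacement} in $\Lambda$, namely the difference between the ends of a lift to $\RR^2$. Its \emph{class} is the image of the displacement in $\Lambda/2\Lambda$, the first homology group modulo $2$. A set of dual edges with all degrees even also has a class, the sum of the classes of closed trails that partition it. Two transversal closed curves cross an odd number of times if and only if their classes are nonzero and distinct. If they cross exactly once, then their displacements form a basis of $\Lambda$.

\begin{definition}
A \emph{coloring} $c$ assigns one of the colors $U,V$ to every site. We write $F(c)$ for its set of monochromatic edges. An edge of $F(c)$ is \emph{bad} if it is horizontal with both ends colored $U$, or vertical with both ends colored $V$. The other edges of $F(c)$ are \emph{good}. We write $B(c)$ for the set of bad edges, and use the words good and bad for the corresponding dual edges as well.
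\end{definition}

Exchanging the two colors everywhere preserves $F(c)$ and exchanges good and bad edges.

\begin{remark}\label{rmk:cover}
Let $Z$ be a set of sites meeting every bad edge of $c$. For each site $p\notin Z$, choose $u_p$ if $c(p)=U$ and $v_p$ if $c(p)=V$. This gives an independent set of size $n-|Z|$ in $G_\Lambda$.
\end{remark}

\begin{lemma}\label{lem:class}
A set $F$ of edges of $Q$ equals $F(c)$ for some coloring $c$ if and only if $F^*$ has all degrees even and has class $\Omega$.
\end{lemma}

\begin{proof}
Such a coloring exists if and only if every closed walk in $Q$ takes an even number of steps outside $F$. Equivalently, the number of its steps in $F$ must have the parity of its displacement. For the boundaries of faces, this says that all degrees of $F^*$ are even. Given that, the condition says that $F^*$ has odd intersection with precisely the two classes in $\Lambda/2\Lambda$ that consist of odd vectors. This holds if and only if the class of $F^*$ is the third nonzero class, which is $\Omega$.
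\end{proof}

Given a coloring $c$, we pair up the edges of $F(c)^*$ at each dual vertex. At a vertex of degree $2$ there is no choice. At a vertex of degree $4$ we pair each horizontal edge with a vertical one, in either of the two possible ways. This partitions $F(c)^*$ into closed trails, which we call \emph{walls}. After rounding their corners slightly at the vertices of degree $4$, the walls are pairwise disjoint simple closed curves.

\begin{lemma}\label{lem:walls}
Good and bad edges alternate along every wall, and some wall has class $\Omega$. In particular, $|F(c)|=2|B(c)|\ge L$.
\end{lemma}

\begin{proof}
Let $s(p)=1$ if $c(p)=U$ and $s(p)=-1$ otherwise. Give a horizontal edge $pq$ the weight $(s(p)+s(q))/2$, and a vertical edge $pq$ the weight $-(s(p)+s(q))/2$. Then bad edges have weight $1$, good edges have weight $-1$, and all other edges have weight $0$. The four weights around a face of $Q$ add up to $0$. Hence a face with exactly two monochromatic edges has one of each kind. If a face has four, then its corners have the same color, so its horizontal edges are of one kind and its vertical edges of the other. This proves alternation.

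Every wall therefore has even length, and so has class $0$ or $\Omega$. By Lemma~\ref{lem:class} these classes add up to $\Omega$, so one of them equals $\Omega$. A wall of this class has at least $L$ edges.
\end{proof}

Thus every coloring has at least $L/2$ bad edges. A single site may meet two of them, and the next definition keeps track of the sites where this matters.

\begin{definition}
A site is a \emph{cross} of $c$ if both of its horizontal neighbors have color $U$ and both of its vertical neighbors have color $V$. A \emph{marked coloring} $(c,X)$ consists of a coloring $c$ and a set $X$ of pairwise nonadjacent crosses. Its \emph{cost} is $|B(c)|-|X|$.
\end{definition}

Whatever its own color, a cross meets exactly two monochromatic edges. They are opposite to each other, and both are bad. To \emph{flip} a site $p\in X$ is to change its color. Since the sites of $X$ are nonadjacent, a flip produces another marked coloring with the same set $X$, the same cost, and the same number of monochromatic edges.

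\begin{lemma}\label{lem:cost}
The minimum cost of a marked coloring is $n-\alpha(G_\Lambda)$.
\end{lemma}

\begin{proof}
Given $(c,X)$, let $Z$ consist of $X$ and one end of each of the $|B(c)|-2|X|$ bad edges not meeting $X$. Remark~\ref{rmk:cover} gives $n-\alpha(G_\Lambda)\le|B(c)|-|X|$.

Conversely, let $I$ be a maximum independent set. Color $p$ with $U$ if $u_p\in I$ and with $V$ if $v_p\in I$. This creates no bad edge and leaves $n-\alpha(G_\Lambda)$ sites uncolored. Color these one at a time, always choosing a color that creates the fewest new bad edges to sites that are already colored. Each step creates at most two. Let $X$ be the set of sites at which two are created. At such a site both colors would create two bad edges, so it is a cross and all its neighbors were colored before it. In particular, no two sites of $X$ are adjacent. The resulting marked coloring satisfies $|B(c)|\le n-\alpha(G_\Lambda)+|X|$.
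\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The extra term in Theorem~\ref{thm:main} comes from the following lattices.

\begin{definition}
The lattice $\Lambda$ is \emph{special} if, for some even integers $a,b\ge2$, it has the basis $(a,1),(-1,b)$ or the basis $(-a,1),(1,b)$.
\end{definition}

We begin with the construction of large independent sets.

\begin{lemma}\label{lem:construction}
We have $\alpha(G_\Lambda)\ge n-L/2$. If $\Lambda$ is special, then $\alpha(G_\Lambda)\ge n-L/2+1$.
\end{lemma}

\begin{proof}
Take a closed walk of length $L$ in the dual grid with displacement in $\Omega$, and let $F$ be the set of edges that it crosses an odd number of times. By Lemma~\ref{lem:class}, $F=F(c)$ for some coloring $c$. By Lemma~\ref{lem:walls} we have $|F|\ge L$, so the walk crosses no edge twice and $|B(c)|=L/2$. Applying Remark~\ref{rmk:cover} with one end of each bad edge proves the first statement.

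Now let $\Lambda$ be special. After a reflection, it has the basis $(a,1),(-1,b)$. Both basis vectors are odd, so $\Omega$ consists of the vectors $(ia-j,\,i+jb)$ with $i$ and $j$ odd. The norm of such a vector is at least $|i|(a+1)+|j|(b-1)$ if $ij>0$, and at least $|i|(a-1)+|j|(b+1)$ if $ij<0$. Hence $L=a+b$, attained by $(a-1,b+1)$.

We may therefore use the walk that starts at $(\frac12,-\frac12)$ and takes one step up, then $a-1$ steps to the right, and then $b$ steps up. It crosses the edge from $(0,0)$ to $(1,0)$ and the edge from $(a-1,1)$ to $(a,1)$. As $(a,1)\in\Lambda$, these are the two horizontal edges at the site $0$. After exchanging the colors if necessary, both are bad. The bad edges can then be met by at most $L/2-1$ sites.
\end{proof}

For the matching upper bound, we first show that one wall is enough. Call a marked coloring \emph{reduced} if it has minimum cost and, subject to this, as few monochromatic edges as possible. Flipping a site of $X$ preserves this property.

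\begin{lemma}\label{lem:onewall}
If $(c,X)$ is reduced, then $c$ has exactly one wall, for every choice of the pairings at dual vertices of degree $4$.
\end{lemma}

\begin{proof}
Let $W$ be a wall of class $\Omega$. By Lemma~\ref{lem:class}, there is a coloring $c'$ such that $F(c')^*$ is the edge set of $W$. Keeping the pairings of $W$ makes it a wall of $c'$ as well. By Lemma~\ref{lem:walls}, good and bad edges alternate along $W$ for both colorings. After exchanging the colors of $c'$ if necessary, each edge of $W$ is thus of the same kind for $c$ and for $c'$.

Let $X'$ consist of those $p\in X$ whose two bad edges are both crossed by $W$. These two edges are bad for $c'$, and the other two edges at $p$ are not monochromatic for $c'$. Hence $p$ is a cross of $c'$, and $(c',X')$ is a marked coloring. Every site of $X\setminus X'$ meets an edge of $B(c)\setminus B(c')$, and no edge meets two such sites. Therefore
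\[
 |B(c')|-|X'|\le|B(c)|-|X|.
\]
Since $(c,X)$ is reduced and $F(c')\subseteq F(c)$, we conclude that $F(c')=F(c)$.
\end{proof}

Let $(c,X)$ be a marked coloring. For $p\in X$, let $D_p$ be the face of the dual grid centered at $p$. Exactly two sides of this square belong to $F(c)^*$. They are opposite and bad, and we call them the \emph{active sides} of $p$. Flipping $p$ replaces them by the other two sides, see Figure~\ref{fig:cross}.

Every corner of $D_p$ has degree $2$ in $F(c)^*$, so it meets only one bad edge. It follows that $D_p$ has four distinct corners and that the squares $D_p$, $p\in X$, are pairwise disjoint. It also follows that flips do not affect the dual vertices of degree $4$, where we may keep the pairings fixed.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.75]
 \foreach \s in {0,5,10}{
  \begin{scope}[xshift=\s cm]
   \draw[gray,dotted] (-1,-1) rectangle (1,1);
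   \fill (0,0) circle (3pt);
   \foreach \x in {-1,1}{\foreach \y in {-1,1}{\draw (\x,\y) circle (2.5pt);}}
  \end{scope}}
 \draw[very thick] (-1,-1)--(-1,1) (1,-1)--(1,1);
 \draw[very thick] (4,-1)--(6,-1) (4,1)--(6,1);
 \draw[very thick] (9,-1)--(11,1) (9,1)--(11,-1);
\end{tikzpicture}
\caption{The square $D_p$ around a cross $p$. From left to right: the active sides when $c(p)=U$, the active sides when $c(p)=V$, and the diagonals that replace them in Lemma~\ref{lem:star}.}
\label{fig:cross}
\end{figure}

In a reduced marked coloring, no sequence of flips can split the wall. This determines how the crosses are arranged along it.

\begin{lemma}\label{lem:star}
Let $(c,X)$ be reduced and let $t=|X|$. In the wall of $c$, replace the active sides of every $p\in X$ by the two diagonals of $D_p$. The result consists of simple closed curves $K_0,\dots,K_t$, which can be numbered so that the following hold.
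\begin{enumerate}\itemsep0pt
 \item[\textup{(i)}] The curves $K_1,\dots,K_t$ are pairwise disjoint and have the same class.
 \item[\textup{(ii)}] For $i\ge1$, the curve $K_i$ consists of one diagonal and an odd number of dual edges. It meets $K_0$ exactly once, where $K_0$ runs along the other diagonal of the same square.
 \item[\textup{(iii)}] The classes of $K_0,\dots,K_t$ add up to $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the wall. For $t=0$ we take $K_0=W$, so let $t\ge1$.

Removing the active sides of one site $p\in X$ from $W$ leaves two arcs, which we call the \emph{arcs of $p$}. They pair up the four corners of $D_p$. Neither arc joins the two ends of an active side, because $W$ is a single curve. Neither joins the two ends of another side, because by Lemma~\ref{lem:onewall} there is still a single wall after flipping $p$. Hence each arc joins two opposite corners. The same is true after any flips, as these preserve being reduced.

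We claim that the active sides of distinct sites $p,q\in X$ never occur on $W$ in the cyclic order $p,q,p,q$. Suppose they do. Orient $W$, and let it traverse the active sides of $q$ from $x$ to $y$ and from $x'$ to $y'$. One arc of $q$ joins $y$ to $x'$, so these corners are opposite. Flipping $p$ reconnects the two arcs of $p$ with one of them reversed. Each of these arcs contains one active side of $q$, so in the new wall an arc of $q$ joins $y$ to $y'$. Then $y'$ is also opposite to $y$, a contradiction.

Now regard $W$ as the boundary of an abstract disk, and for each $p\in X$ draw a chord between the midpoints of its active sides. By the claim, these $t$ chords are disjoint. They divide the disk into $t+1$ regions, whose adjacency graph is a tree. We obtain a closed curve on the torus from each region by following its boundary along $W$, omitting the active sides, and taking the appropriate diagonal of $D_p$ in place of the chord of $p$. This is possible because the arc of $p$ on either side of the chord ends at two opposite corners.

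Every diagonal is used exactly once, and the two diagonals of a square belong to the two regions separated by its chord. The $t+1$ curves are therefore simple. Two of them cross exactly once if their regions are adjacent, and are disjoint otherwise. The active sides and the diagonals of $D_p$ together form a closed curve inside $D_p$, which has class $0$. So the replacement does not change the total class, and (iii) holds.

Each curve crosses some other curve exactly once, so all classes are nonzero. Consequently, two of the curves have different classes if and only if their regions are adjacent. If the tree contained a path on four vertices, then the first curve on it would have the same class as both the third and the fourth, whose classes differ. Hence the tree is a star. Let $K_0$ correspond to its center, taking either region when $t=1$. This gives (i). For $i\ge1$, the curve $K_i$ consists of one diagonal and one arc of $W$ lying between two bad edges. This arc has odd length by Lemma~\ref{lem:walls}, which gives (ii).
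\end{proof}

We can now determine the independence number.

\begin{theorem}\label{thm:lattice}
Let $\Lambda\subseteq\ZZ^2$ be a lattice of index $n$ that contains an odd vector, but no unit vector and no knight move. Then $\alpha(G_\Lambda)=n-L/2+1$ if $\Lambda$ is special, and $\alpha(G_\Lambda)=n-L/2$ otherwise.
\end{theorem}

\begin{proof}
Let $\kappa=n-\alpha(G_\Lambda)$. By Lemma~\ref{lem:construction}, it is enough to show that if $2\kappa<L$, then $2\kappa=L-2$ and $\Lambda$ is special.

Take a reduced marked coloring $(c,X)$. It has cost $\kappa$ by Lemma~\ref{lem:cost}. Let $K_0,\dots,K_t$ be the curves of Lemma~\ref{lem:star}, and let $m_i$ be the number of dual edges in $K_i$, not counting diagonals. By Lemma~\ref{lem:walls},
\begin{equation}\label{eq:sum}
 m_0+m_1+\dots+m_t=|F(c)|-2t=2\kappa .
\end{equation}
For $i\ge1$ the number $m_i$ is odd. If it were $1$, then the displacement of $K_i$ would be the sum of a vector $(\pm1,\pm1)$ and a unit vector, and hence a unit vector or a knight move. Therefore
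\begin{equation}\label{eq:three}
 m_i\ge3\qquad\text{for }1\le i\le t.
\end{equation}

Suppose that $t$ is even. By (i) and (iii), the curve $K_0$ has class $\Omega$. It consists of $m_0$ dual edges and $t$ diagonals, so \eqref{eq:sum} and \eqref{eq:three} give $L\le m_0+2t\le2\kappa$.

We may thus assume that $t$ is odd. Then the classes of $K_0$ and $K_1$ add up to $\Omega$. These two curves use the two diagonals of one square, and $K_0$ has $t-1$ further diagonals. With suitable orientations, their displacements are therefore, in some order,
\[
 \mu=(1,1)+\xi\qquad\text{and}\qquad\nu=(-1,1)+\eta,
\]
where
\[
 |\xi|+|\eta|\le m_0+m_1+2(t-1)\le2\kappa-(t-1).
\]
Both $\mu+\nu=(0,2)+\xi+\eta$ and $\mu-\nu=(2,0)+\xi-\eta$ lie in $\Omega$. For either sign we obtain
\begin{equation}\label{eq:chain}
 L\le|\mu\pm\nu|\le2+|\xi|+|\eta|\le2\kappa+3-t .
\end{equation}

Now assume that $2\kappa<L$. Since $L$ is even, \eqref{eq:chain} forces $t=1$ and $L=2\kappa+2$, with equality throughout for both signs. Equality in the triangle inequality means that no coordinate contains two summands of opposite sign. For $\mu+\nu$ this gives $\xi_2,\eta_2\ge0$ and $\xi_1\eta_1\ge0$. For $\mu-\nu$ it gives $\xi_1\ge0\ge\eta_1$ and $\xi_2\eta_2\le0$. Hence $\xi_1\eta_1=\xi_2\eta_2=0$.

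The displacement of $K_1$ is odd and $\mu+\nu$ is even, so $\xi$ and $\eta$ are both odd, and in particular nonzero. It follows that there are even integers $a,b\ge2$ such that either
\[
 \xi=(a-1,0),\ \eta=(0,b-1)\qquad\text{or}\qquad \xi=(0,b-1),\ \eta=(1-a,0).
\]
In the first case $\mu=(a,1)$ and $\nu=(-1,b)$, and in the second $\mu=(1,b)$ and $\nu=(-a,1)$. Since $K_0$ and $K_1$ cross exactly once, $\mu$ and $\nu$ form a basis of $\Lambda$. Thus $\Lambda$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=2k+1\ge5$, then $u_i\mapsto v_{2i}$, $v_i\mapsto u_{2i}$ is an isomorphism from $\gp(n,k)$ to $\gp(n,2)$. Together with \eqref{eq:k2} and $\alpha(\gp(3,1))=2$, this gives the first statement.

Now let $k\ne2$ and $n\ne2k+1$, and put $\Lambda=\Lambda(n,k)$. This lattice contains no unit vector. It contains a knight move only if $k\equiv\pm2$ or $2k\equiv\pm1\pmod n$. As $1\le k<n/2$, this would force $k=2$ or $n=2k+1$.

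The map $(y,m)\mapsto(mn-ky,\,y)$ is an isomorphism from $\ZZ^2$ to $\Lambda$, and the image of $(y,m)$ has the parity of $mn+(k+1)y$. If $n$ is even and $k$ is odd, then all vectors of $\Lambda$ are even, so $\alpha=n$. This agrees with the formula, since $L(n,k)=0$ in this case. Otherwise, the pair $(y,m)=(n,k+1)$ is nonzero modulo $2$ and has an even image. It therefore represents $\Omega$, and $L(\Lambda)=L(n,k)$.

By Theorem~\ref{thm:lattice}, it remains to decide when $\Lambda$ is special. If it is, then $n=ab+1$ and $k\equiv\pm a\pmod n$ for even $a,b\ge2$. Both $k$ and $a$ lie strictly between $0$ and $n/2$, so $k=a$. Hence $k$ is even and $n\equiv1\pmod{2k}$. Conversely, if $n=kb+1$ with $k$ and $b$ even, then $(-k,1)$ and $(1,b)$ lie in $\Lambda$ and generate a lattice of index $n$. So they form a basis and $\Lambda$ is special.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
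It suffices to find a maximum independent set. In $\gp(n,2)$, take all $u_i$ with $i\equiv1,4\pmod5$ and all $v_i$ with $i\equiv2,3\pmod5$, where $0\le i<n$. This set is independent and has size $\lfloor4n/5\rfloor$. The case $n=2k+1$ follows by the isomorphism above, and the bipartite case is immediate.

In the remaining cases we first compute $L(n,k)$. Replacing $(y,m)$ by $(y\pm2n,m\pm2k)$ preserves both parities and the value of $mn-ky$. So only $|y|\le n$ needs to be considered, and for each $y$ the best $m$ is found by rounding. We then follow the proof of Lemma~\ref{lem:construction}. The walk has length $L\le2n$ by Lemma~\ref{lem:walls}, and the coloring is recovered from $F$ by a search through $Q$. All this takes $O(n)$ operations.

Finally, $L(n,k)$ is the value of an integer linear program with a bounded number of variables. By Lenstra's theorem~\cite{Len}, such a program can be solved in time polynomial in the length of its input, which here is $O(\log n)$.
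\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

We bound $L$ in terms of a shortest vector of the lattice.

\begin{lemma}\label{lem:short}
Suppose that $n\le3L-6$, and let $\mu$ be a nonzero vector of $\Lambda$ of minimum norm. Then $\mu$ is odd and $|\mu|\le\sqrt{2n}$. If $a>b\ge0$ are the absolute values of its coordinates, then $n\ge a(L-a)+b^2$.
\end{lemma}

\begin{proof}
The ball of radius $\sqrt{2n}$ in our norm has area $4n$, so $|\mu|\le\sqrt{2n}$ by Minkowski's convex body theorem. By minimality, $\mu$ is not a proper multiple of a vector of $\Lambda$. If $\mu$ were even, it would lie in $\Omega$. We would then have $L^2\le2n\le6L-12$, which is impossible. So $\mu$ is odd.

After a symmetry of the square grid, we may assume that $\mu=(a,b)$. The vectors $(x,y)\in\Lambda$ with $ay-bx=n$ form a coset of $\ZZ\mu$. Each of them forms a basis with $\mu$, so none lies in $2\Lambda$. Their parities alternate, so every second one lies in $\Omega$. We can thus choose one in $\Omega$ with $-a-b\le x\le a-b$. Since $b(a+b)\le(a+b)^2/2\le n$, we have $ay=n+bx\ge0$. Therefore
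\[
 aL\le a|x|+ay=n+a|x|+bx\le n+a^2-b^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $k\ne2$ and $n\ne2k+1$. Write $\Lambda=\Lambda(n,k)$, $L=L(n,k)$, and $\tau=\tau(\gp(n,k))$. By Theorem~\ref{thm:main} we have $\tau\le n+L/2$, so the bound holds strictly when $L<n/3+2$. This includes the bipartite case. We may therefore assume that
\begin{equation}\label{eq:large}
 n\le3L-6,
\end{equation}
and we take $\mu$, $a$, and $b$ as in Lemma~\ref{lem:short}.

First suppose that $b\ge1$. As $\mu$ is not a knight move, we have $a+b\ge5$ and $a\ge3$. Hence $n\ge13$, and the even number $L$ is at least $8$. It follows that
\[
 a+1\le\sqrt{2n}\le\sqrt{6(L-2)}\le L-2 .
\]
Lemma~\ref{lem:short} and \eqref{eq:large} give $(a-3)(L-a-3)+b^2\le3$, where both factors are nonnegative. So $b=1$ and $a$ is even. Both factors are then odd, which forces $a=4$ and $L=8$. The same two inequalities now give $n\in\{17,18\}$. Since $\mu\in\Lambda$, we have $k\equiv\pm4$ or $4k\equiv\pm1\pmod n$, and hence $k=4$. The pair $(y,m)=(4,1)$ shows that $L(18,4)\le6$, so $n=17$. By Theorem~\ref{thm:main} we then have $\tau-n=3<17/6+1$.

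Now suppose that $b=0$, so that $a\ge3$ is odd. Since $a\le\sqrt{2n}<n$, the vector $(a,0)$ is not in $\Lambda$, and we may take $\mu=(0,a)$. Put $h=n/a$. The vectors $(h,y)\in\Lambda$ form a coset of $\ZZ\mu$, and every second one lies in $\Omega$. None of them has $y$ divisible by $a$, because $(h,0)\notin\Lambda$. So one of those in $\Omega$ has $|y|\le a-1$, and $L\le h+a-1$. Together with \eqref{eq:large}, this gives
\[
 (a-3)(h-3)\le0 .
\]
Some vector of the coset has $|y|\le(a-1)/2$, so the minimality of $\mu$ gives $h\ge(a+1)/2$. If $a\ge5$, then $h=3$ and $a=5$. But then $n=15$ and the even number $L$ is at most $6$, contradicting \eqref{eq:large}. Hence $a=3$. This means that $n$ divides $3k$, and so $n=3k$.

If $k$ is odd, then $(y,m)=(1,0)$ gives $L\le k+1$, which contradicts \eqref{eq:large}. If $k$ is even, then $L(3k,k)$ is the minimum of $|y|+k|3m-y|$ over even $y$ and odd $m$. This expression is at least $3k$ when $y=0$ and at least $k+2$ otherwise, with equality at $(y,m)=(2,1)$. So for every even $k\ge4$, Theorem~\ref{thm:main} gives $\tau(\gp(3k,k))=n+n/6+1$. This proves the bound and the description of equality.

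Finally, $\lfloor n/6\rfloor<n/5$ implies $\lfloor n/6\rfloor+1\le\lceil n/5\rceil$. Thus Conjecture~\ref{conj} holds when $k\ne2$ and $n\ne2k+1$. In the other cases it holds with equality by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:lattice} applies beyond generalized Petersen graphs. The \emph{$I$-graph} $I(n,j,k)$ is defined like $\gp(n,k)$, with the edges $u_iu_{i+j}$ in place of $u_iu_{i+1}$. When it is connected, it is the graph of the lattice $\{(x,y):jx+ky\equiv0\pmod n\}$. If this lattice contains a knight move, then $j$ or $k$ generates $\ZZ_n$ and the graph is a generalized Petersen graph. Our results therefore determine the independence number of every connected $I$-graph.

Conjecture~\ref{conj} does not extend to this larger class. The graph $I(15,5,3)$ belongs to the lattice $3\ZZ\times5\ZZ$, which is not special and has $L=8$. Its independence number is thus $11$, whereas $\lfloor 4\cdot15/5\rfloor=12$.

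It would be interesting to have a version of Theorem~\ref{thm:main} in which the vertices $u_i$ all have one weight and the vertices $v_i$ all have another. By rotational symmetry, this would determine the fractional chromatic number of every generalized Petersen graph. Lemma~\ref{lem:cost} uses that the two weights are equal, so our argument does not cover this case.

\end{document}
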